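\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathbb J}
\newcommand{\PP}{\mathbb P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}
\title{A $\Delta^2_2$ Well-Order of the Sets of Reals\\
and Prescribed Model Classes in $L(Q^{MM})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming only CH, we describe a poset of size $2^{\aleph_1}$ which adds no
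reals, preserves cofinalities and the continuum function, and gives a
parameter-free $\Delta^2_2$ well-order of the \emph{power set} of the reals.
Any given family of sets of reals can be made $\Delta^2_2$ at the same time.
The code is a graph whose vertices are Suslin trees and whose edges are the
pairs with c.c.c.\ product.

For the Magidor--Malitz logic we obtain one sentence whose models can be
forced to correspond exactly to any given family of subsets of $\omega_1$.
\end{abstract}

\section*{Preface}

Our subject is how much can be defined with two quantifiers over sets of
reals when CH holds. We treat it in two forms: as a question on well-orders,
and as a question on the strength of the Magidor--Malitz logic. Apart from
textbook facts, the proofs rest on three iteration theorems, which are
stated in Section~\ref{s1}.

A formula is $\Sigma^2_n$ if it has the form
$\exists X_1\forall X_2\cdots\varphi$, with $n$ quantifiers over subsets of
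$H(\omega_1)$ and with $\varphi$ first order over $(H(\omega_1),\in)$. Its
free variables may stand for reals or for sets of reals. Parameters are
allowed only when we say so. The logic $L(Q^{MM})$ of Magidor and Malitz
[1977] has, besides the first-order operations, a quantifier
$Qxy\,\varphi(x,y)$. It asserts that $\varphi$ holds of all pairs of distinct
members of some uncountable set.

Woodin proved that under CH a measurable Woodin cardinal rules out a
$\Sigma^2_1$ well-order of $\R$. Abraham and Shelah [1993], where this result
is quoted, showed that it does not extend to $\Sigma^2_2$. They found a
sentence of $L(Q^{MM})$ with the following property. If $\diamondsuit$ and
$2^{\aleph_1}=\aleph_2$ hold and $X\subseteq\omega_1$, then the sentence has
a model expanding $(\omega_1,<,X)$, and an $\aleph_2$-c.c.\ poset adding no
reals makes this its only model. When $X$ lists the reals, a $\Delta^2_2$
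well-order of $\R$ results. That theorem encodes a single subset of
$\omega_1$, and if $2^{\aleph_1}>\aleph_2$ it can be used only after
collapsing cardinals.

Later work turned to well-ordering all of $H(\omega_2)$. Asper\'o and
Friedman [2012] forced a well-order definable over $H(\omega_2)$ without
parameters, starting from CH and $2^{\aleph_1}=\aleph_2$. Asper\'o, Holy and
L\"ucke [2015] obtained such well-orders with $2^{\aleph_1}$ large. Holy and
L\"ucke [2014] forced one which is $\Sigma_1$ in a parameter, from CH and the
regularity of $2^{\aleph_1}$. As far as we know, none of these methods gives
a parameter-free $\Sigma_2$ definition. We prove the following two theorems.

\begin{thmA}
There is a sentence $\psi$ of $L(Q^{MM})$, in a finite language containing
$<$ and a unary predicate $P$, with the following property. Assume CH, let
$\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$, and let
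$\CX\subseteq\CP(\omega_1)$. There is a proper $\aleph_2$-c.c.\ poset of size
$\lambda$ which adds no countable sequences, makes $2^{\aleph_1}=\lambda$,
and forces:
\begin{enumerate}
\item for each $X\in\CX$, exactly one expansion of $(\omega_1,<,X)$
satisfies $\psi$;
\item every model of $\psi$ is isomorphic to one of these.
\end{enumerate}
\end{thmA}

The family $\CX$ may also be chosen gradually as the forcing proceeds. It can
then speak about the new subsets of $\omega_1$, and this gives the second
theorem.

\begin{thmB}
Assume CH, let $\lambda$ be an infinite cardinal with
$\lambda^{\aleph_1}=\lambda$, and let $\CY\subseteq H(\omega_2)$. There is a
proper $\aleph_2$-c.c.\ poset of size $\lambda$ which adds no countable
sequences, makes $2^{\aleph_1}=\lambda$, and forces that $H(\omega_2)$ has a
well-order $\lhd$ such that, over $(H(\omega_2),\in)$, both $\lhd$ and $\CY$
are
\begin{enumerate}
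\item $\Delta_2$ without parameters, and
\item $\Delta_1$ in a parameter.
\end{enumerate}
In particular $\CP(\R)$ has a $\Delta^2_2$ well-order. If $\lambda=\aleph_2$,
one can arrange in addition that for all $n\geq2$ every $\Sigma^2_n$ relation
on sets of reals is uniformized by a $\Sigma^2_n$ function.
\end{thmB}

With $\lambda=2^{\aleph_1}$ the continuum function is unchanged. If CH fails,
one first adds a Cohen subset of $\omega_1$. Thus every model of ZFC has a
generic extension with the same reals in which $\CP(\R)$ has a $\Delta^2_2$
well-order. Large cardinals above $\lambda$ survive, so by Woodin's theorem
$\Delta^2_2$ cannot be lowered to $\Sigma^2_1$ or to $\Pi^2_1$.

One natural strengthening is \emph{not} obtained here. We do not know whether
a $\Delta^2_2$ well-order, even of $\R$, can always be forced together with
$\diamondsuit$. This is closely tied to Steel's question whether large
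cardinals give $\Sigma^2_2$ absoluteness between extensions satisfying
$\diamondsuit$; see Woodin [2002] and Ketchersid, Larson and Zapletal [2010].
The conclusion of Theorem~A, for nonempty $\CX$, refutes $\diamondsuit$,
since $\diamondsuit$ makes $L(Q^{MM})$ countably compact (Magidor and Malitz
[1977]).

The proof starts with $\lambda$ mutually generic Suslin trees and draws a
triangle-free graph on them. The products along edges are protected, and an
uncountable antichain is added to every tree for which this protection leaves
room. All such trees are treated at once, so that $\omega_2$ steps suffice
however large $\lambda$ is. In the end the graph can be recognized from the
class of all Suslin trees.

Section~\ref{s2} adds the trees. Section~\ref{s3} defines the poset which
adds the antichains, and Section~\ref{s4} shows that it can be iterated. The
iteration is carried out in Section~\ref{s5}. Section~\ref{s6} recovers the
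graph, and Section~\ref{s7} gives the sentence $\psi$ and proves the two
theorems.

Much of the method is inherited. The plan of coding by products of Suslin
trees and then destroying all unwanted Suslin trees is that of Abraham and
Shelah [1993], and Lemma~\ref{recognize} is a form of their Lemma~6.1.
Promises are due to Shelah [1998, Chapter~V]. They were used to add subtrees
by Abraham and Shelah [1985] and by Moore [2007]. Promises which protect a
Suslin tree come from Abraham and Shelah [1993], and Krueger [2024] uses them
in a subtree forcing. The poset of Section~\ref{s2} combines Jech's forcing
for a Suslin tree with Stewart's forcing for a Kurepa tree. What we add is
the simultaneous treatment of arbitrarily many trees, and a graph code in
which any number of messages can be written without creating unintended ones.
For the dual problem of $\Pi^2_n$ uniformization, over canonical inner
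models, see Hoffelner [2026].

\section{Preliminaries}\label{s1}

In a poset, $p\leq q$ means that $q$ is the stronger condition. A poset is
\emph{nowhere c.c.c.} if there is an uncountable antichain above each
condition. Two posets are \emph{equivalent} if they have dense embeddings
into the same Boolean algebra (with zero removed). Equivalence passes to
outer models and to products, and it respects both ``c.c.c.'' and ``nowhere
c.c.c.''

The letter $M$ denotes a countable elementary submodel of a large $H(\chi)$
containing the objects under discussion, and $\mu=\mu(M)$ is
$M\cap\omega_1$. A filter on $\PP\cap M$ is \emph{$M$-generic} if it meets
all dense subsets of $\PP$ which lie in $M$.

A \emph{tree} has height $\omega_1$ and countable levels, and each of its
nodes extends to every higher level. It may have several roots, and distinct
nodes may have the same predecessors. A \emph{cone} is the set of extensions
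of a node. A Suslin tree is a c.c.c.\ poset which adds no countable
sequences, and each of its dense open subsets contains a level. Hence its
cofinal branches in outer models are generic, and the predecessors of a node
of height $\mu(M)$ form an $M$-generic filter. Conversely, a tree is Suslin
if every node has incomparable extensions and every dense open set contains a
level.

The next lemma is due to Baumgartner, Malitz and Reinhardt; see Jech [2003,
Lemma~16.18].

\begin{lemma}\label{BMR}
Among uncountably many pairwise disjoint finite subsets of an Aronszajn tree
there are two such that no node of the first is comparable with a node of the
second.
\end{lemma}

We need three properties of a poset $\Q$.

A \emph{tower} is a continuous increasing sequence $\seq{M_i\mid i\leq\rho}$
of models, with $\rho<\omega_1$ and $\seq{M_j\mid j\leq i}\in M_{i+1}$ for
$i<\rho$. The poset is \emph{${<}\omega_1$-proper} if, for every tower, each
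$p\in\Q\cap M_0$ has an extension which is $(M_i,\Q)$-generic for all
$i\leq\rho$.

Let $\theta$ be a formula. Given a countable transitive model $\bar M$ of
enough set theory, a poset $\bar\Q\in\bar M$, a condition $\bar p\in\bar\Q$
and $x\subseteq\bar M$, let $A_x$ be the set of $\bar M$-generic filters
$G\ni\bar p$ for which $\theta(G,\bar\Q,\bar p,x)$ holds in
$(\bar M\cup\CP(\bar M),\in,\bar M)$. The formula defines a \emph{simple
$\aleph_1$-completeness system} if, for each such triple, any countably many
of the $A_x$ have a common member. The poset $\Q$ is \emph{complete} for the
system if, whenever the triple is the transitive collapse of some $(M,\Q,p)$,
there is $x$ such that the preimage of every $G\in A_x$ has an upper bound
in $\Q$.

Finally, say that $\Q$ has the \emph{isomorphism property} if the following
holds. Whenever $\Q\in M_0\cap M_1$, $h:M_0\to M_1$ is an isomorphism fixing
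$M_0\cap M_1$ pointwise, and $p\in\Q\cap M_0$, there is an $M_0$-generic
filter $G\ni p$ such that $G\cup h[G]$ has an upper bound. Such a bound
forces the generic filter to meet $M_0$ in $G$ and $M_1$ in $h[G]$. So this
property implies Shelah's $\aleph_2$-p.i.c.

\begin{theorem}\label{iteration}
Let $\seq{\PP_\eta\mid\eta\leq\delta}$ be a countable support iteration of
proper posets.
\begin{enumerate}
\item {\rm(Shelah [1998, V.7.1].)} If each iterand is ${<}\omega_1$-proper
and complete for a simple $\aleph_1$-completeness system, then $\PP_\delta$
adds no reals. Being proper, it then adds no countable sequences.
\item {\rm(Shelah [1998, VIII.2.4].)} If CH holds, $\delta\leq\omega_2$, and
each iterand has the $\aleph_2$-p.i.c., then $\PP_\delta$ has the
$\aleph_2$-c.c.
\item {\rm(Abraham and Shelah [1993, Theorem~3.1]; Miyamoto [1993].)} If
$\delta$ is a limit ordinal and a Suslin tree remains Suslin after each
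$\PP_\eta$, $\eta<\delta$, then it remains Suslin after $\PP_\delta$.
\end{enumerate}
\end{theorem}

Under CH, the members of $H(\omega_2)$ are coded by well-founded relations on
$H(\omega_1)$. This gives the usual translation: for $n\geq1$, a relation on
sets of reals is $\Sigma^2_n$ just when it is $\Sigma_n$ over $H(\omega_2)$
in the parameter $H(\omega_1)$. For $n\geq2$ the parameter can be dropped,
since it is $\Sigma_2$ definable.

\section{Adding the Suslin trees}\label{s2}

Assume CH and $\lambda^{\aleph_1}=\lambda$, and put
$Z=\omega_2\times\lambda$. For each $\zeta\in Z$ we shall add an
$\omega_1$-sequence of trees.

For $\alpha<\omega_1$, an \emph{$\alpha$-piece} is a sequence
$s=\seq{s_\xi\mid\xi\leq\alpha}$ of countable nonempty subsets of
$\omega^{\leq\alpha}$ with the following properties. Each $s_\xi$ is closed
under initial segments; a node of length less than $\alpha$ has all its
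one-step extensions in $s_\xi$; and every node extends to one of length
$\alpha$. For $\beta\leq\alpha$ put
$s\rest\beta=\seq{s_\xi\cap\omega^{\leq\beta}\mid\xi\leq\beta}$. The same
notation is used for $\omega_1$-sequences of subsets of
$\omega^{<\omega_1}$. A piece can be extended to any greater height, using
continuations with finitely many nonzero values.

\begin{defn}
A condition in $\J$ is a function $f$ from a nonempty countable subset of $Z$
to the $\alpha$-pieces, for some $\alpha$ called its height. A condition $g$
of height at least $\alpha$ extends $f$ if
$\operatorname{dom}f\subseteq\operatorname{dom}g$,
$g(\zeta)\rest\alpha=f(\zeta)$ for $\zeta\in\operatorname{dom}f$, and
$g(\zeta)\rest\alpha\in\operatorname{ran}f$ for all
$\zeta\in\operatorname{dom}g$.
\end{defn}

The poset $\J$ has size $\lambda$ and is countably closed. Indeed, suppose
that the heights of an increasing $\omega$-sequence converge from below to
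$\alpha$. Take unions, cover each resulting tree by countably many cofinal
branches, and use these as its level $\alpha$. The trees with index
$\xi=\alpha$ are chosen arbitrarily. If the heights are eventually constant,
the union of a tail is a bound.

By CH and the $\Delta$-system lemma, among $\aleph_2$ conditions there are
two with the same height and range which agree on their common domain. Their
union extends both. So $\J$ has the $\aleph_2$-c.c.

The generic filter gives sequences $B^\zeta=\seq{B^\zeta_\xi\mid\xi<\omega_1}$
of trees, for $\zeta\in Z$. We call the pairs
$v=(\zeta,\xi)\in Z\times\omega_1$ \emph{vertices}, and write
$S_v=B^\zeta_\xi$. The set $\{\zeta\}\times\omega_1$ is the \emph{block} of
$\zeta$.

\subsection{All derived trees are Suslin}

Let $(v_1,a_1),\dots,(v_n,a_n)$ be distinct pairs, where $n\geq1$ and the
nodes $a_k\in S_{v_k}$ have a common length. They determine a \emph{derived
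tree}. Its nodes are the sequences $\seq{t_1,\dots,t_n}$ with
$a_k\subseteq t_k\in S_{v_k}$ and with all $t_k$ of one length. Its
\emph{dimension} is $n$ and its \emph{support} is $\{v_1,\dots,v_n\}$. It is
dense in the product of the $n$ cones.

\begin{lemma}\label{free}
$\J$ forces that every derived tree is Suslin.
\end{lemma}

\begin{proof}
Let $f_0$ decide the pairs $(v_k,a_k)$ defining a derived tree $R$, contain
all these nodes, and force that $\dot E$ is dense open in $R$. We build
conditions $f_0\leq f_1\leq\cdots$ of increasing heights. At the same time we
build branches through the trees $S_{v_k}$. At any moment finitely many
branches have been started, and each has been defined up to the top of the
current condition.

At step $i$, start one new branch. Choose it by bookkeeping, so that every
node appearing in these trees eventually lies on a branch. Then go through
the finitely many $n$-tuples of started branches whose current ends form a
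node of $R$. For each of them, extend the condition so that it contains an
extension of that node and forces it into $\dot E$. Continue the $n$ branches
through this extension; this is possible because they are distinct. Then
continue all started branches to the new top level.

Form an upper bound $f$ of the $f_i$, using exactly these branches for the
top levels of the $S_{v_k}$. A node of $R$ on that level comes from $n$
branches which were treated together at some step. So $f$ forces a whole
level of $R$ into $\dot E$.
\end{proof}

In particular the trees $S_v$ are distinct, and $\J$ forces
$2^{\aleph_1}=\lambda$.

\subsection{No further sequences appear}

Let $K=\{B^\zeta\rest\alpha\mid\zeta\in Z,\ \alpha<\omega_1\}$. It contains
only countably many $\alpha$-pieces for each $\alpha$, so $K\in H(\omega_2)$.
This will be the parameter in Theorem~B.

\begin{lemma}\label{sealed}
In any proper forcing extension of $V^{\J}$, if $B$ is an
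$\omega_1$-sequence of subsets of $\omega^{<\omega_1}$ with
$B\rest\alpha\in K$ for all $\alpha$, then $B=B^\zeta$ for some $\zeta$.
\end{lemma}

\begin{proof}
Let $M$ contain a name for $B$ and a given condition $(f_0,\dot p_0)$ of the
two-step iteration. Take an $M$-generic filter on $\J$ containing $f_0$, and
an upper bound $f$ for it with height $\mu$ and domain $Z\cap M$. By
properness there is an $M$-generic condition $(f,\dot p)$ extending
$(f_0,\dot p_0)$. Let $G$ be generic and contain it. The $\mu$-pieces in $K$
are just the values of $f$, so $B\rest\mu=B^\zeta\rest\mu$ for some
$\zeta\in M$. Both sequences lie in $M[G]$, and $M[G]\cap\omega_1=\mu$. By
elementarity they are equal.
\end{proof}

\section{How to add antichains to many trees without adding reals}\label{s3}

Throughout this section and the next, $\CT$ is a nonempty set of pairwise
disjoint trees, and $\CU$ consists of the one-point poset together with some
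Suslin trees. We assume:
\[
\text{every }R\in\CU\text{ forces that every }T\in\CT\text{ is Aronszajn.}
\tag{$*$}
\]
There is no bound on the sizes of $\CT$ and $\CU$. We shall add to each
$T\in\CT$ an uncountable downward closed set which contains no cone.

A \emph{tuple} is a finite nonempty sequence of nodes from $\bigcup\CT$, all
of the same height. We write $u\rest\gamma$ for the tuple of their
predecessors of height $\gamma$, and $u\subseteq X$ if all entries of $u$ are
in $X$. For a set $U$ of tuples, $U_\gamma$ is the set of its members of
height $\gamma$.

\begin{defn}
A \emph{bundle} over $\vec T=\seq{T_1,\dots,T_n}$ with base $\beta$ is a
nonempty set $U$ of tuples from $T_1\times\dots\times T_n$, of heights at
least $\beta$, such that
\[
U_\gamma=\{u\rest\gamma\mid u\in U_{\gamma'}\}
\qquad(\beta\leq\gamma\leq\gamma'<\omega_1).
\]
The $T_i\in\CT$ need not be distinct. A \emph{promise} is a quadruple
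$\pi=(R,\beta,\vec T,\dot U)$, where $R\in\CU$ and $\dot U$ is a nice
$R$-name for such a bundle. A \emph{value} of $\pi$ at $\gamma\geq\beta$ is a
set which some $r\in R$ forces to equal $\dot U_\gamma$.
\end{defn}

Since $R$ is c.c.c.\ and adds no countable sequences, $\pi$ has countably
many values at $\gamma$, and $\dot U_\gamma$ is forced to be one of them. For
$T\in\CT$ let $\pi_T$ be the promise with $R$ trivial and base $0$ whose
bundle consists of all $\seq t$ with $t\in T$.

\begin{defn}
A condition in $\Q=\Q(\CU,\CT)$ is a quadruple $p=(\alpha_p,d_p,X_p,\Gamma_p)$
such that:
\begin{enumerate}
\item $\alpha_p<\omega_1$, and $d_p\subseteq\CT$ is countable;
\item $X_p$ is a downward closed set of nodes of $\bigcup d_p$, of heights at
most $\alpha_p$;
\item $\Gamma_p$ is a countable set of promises, with bases at most
$\alpha_p$ and trees in $d_p$, and $\pi_T\in\Gamma_p$ for each $T\in d_p$;
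\item every value at $\alpha_p$ of a promise in $\Gamma_p$ contains a tuple
$u\subseteq X_p$.
\end{enumerate}
We put $p\leq q$ if $\alpha_p\leq\alpha_q$, $d_p\subseteq d_q$,
$\Gamma_p\subseteq\Gamma_q$, and $X_p$ is the set of nodes of
$X_q\cap\bigcup d_p$ of height at most $\alpha_p$.
\end{defn}

We call $\alpha_p$ the height of $p$. Note that $\CU$ and $\CT$ can be read
off from $\Q$.

\begin{lemma}[Extension]\label{extend}
Let $p\in\Q$ and $s\in T\in\CT$. There are $q\geq p$ of arbitrarily large
height such that $T\in d_q$ and some $t>s$ of height $\alpha_q$ is not in
$X_q$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_p$. If $T\notin d_p$, add it, along with $\pi_T$ and all
nodes of $T$ of height at most $\alpha$.

Take a promise in $\Gamma_p$ and work in the extension by its poset $R$, with
$U$ the resulting bundle. Given $u\in U_\alpha$, choose an extension
$u^\gamma\in U_\gamma$ for each $\gamma>\alpha$. By $(*)$ and
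Lemma~\ref{BMR}, there are $\gamma<\gamma'$ such that $u^\gamma$ and
$u^{\gamma'}\rest\gamma$ have no common entry. So on all sufficiently high
levels $u$ has two extensions in $U$ with no common entry. Now $U_\alpha$ and
$\Gamma_p$ are countable and $R$ is c.c.c. Hence, back in $V$, all
sufficiently large $\beta$ are forced to be such levels, for all promises of
$p$ and all $u$ at once.

Fix such a $\beta$ and a node $t>s$ of height $\beta$. Add to $X_p$ every
node of height at most $\beta$ which extends a node of $X_p$ of height
$\alpha$, with the exception of $t$. Clause (4) holds at $\beta$, because a
tuple witnessing it at $\alpha$ has an extension which avoids $t$.
\end{proof}

The next lemma says that a dense set can be entered without losing finitely
many prescribed branches. It is the only place where promises other than the
$\pi_T$ are added to a condition.

\begin{lemma}\label{capture}
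Let $p\in\Q$, let $u_0\subseteq X_p$ be a tuple of height $\alpha_p$, let
$R\in\CU$, and let $D$ be dense open in $\Q\times R$. For a tuple $u$ of
height $\gamma$ extending $u_0$, put
\[
A_u=\{r\in R\mid\exists q\geq p\ \
(q,r)\in D,\ \alpha_q\leq\gamma,\ u\rest\alpha_q\subseteq X_q\}.
\]
There is $\gamma\geq\alpha_p$ such that $A_u$ is dense in $R$ for every such
$u$ of height $\gamma$.
\end{lemma}

\begin{proof}
If $c\subseteq R$ is generic, call $u$ \emph{bad} when
$c\cap A_u=\emptyset$. Restrictions of a bad tuple to heights at least
$\alpha_p$ are bad. It suffices to show that $R$ forces the heights of bad
tuples to be bounded. For then the c.c.c.\ gives one $\gamma$ at which no
tuple can be bad, and the open sets $A_u$ at that height are dense.

Suppose instead that $r_0$ forces bad tuples to exist on all levels from
$\alpha_p$ on. When this happens, the bad tuples which have bad extensions on
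all higher levels form a bundle with base $\alpha_p$, because levels are
countable. Let $\dot U$ name this bundle if bad tuples are unbounded, and the
bundle of all extensions of $u_0$ otherwise. The resulting promise has only
the value $\{u_0\}$ at $\alpha_p$. So adding it to $\Gamma_p$ gives a
condition $p'\geq p$.

Choose $(q,r)\in D$ extending $(p',r_0)$, and a generic $c\ni r$. By clause
(4) for $q$, some bad tuple $u$ of height $\alpha_q$ satisfies
$u\subseteq X_q$. But then $q$ shows that $r\in A_u$, a contradiction.
\end{proof}

Fix now a model $M$ containing $\Q$. An \emph{$M$-branch} is a branch $b$ of
some $T\in\CT\cap M$ with one node $b(\gamma)$ of each height $\gamma<\mu$.
It need not have an upper bound in $T$. It \emph{passes through}
$p\in\Q\cap M$ if $b(\alpha_p)\in X_p$. For a filter $G$ on $\Q\cap M$, let
$X_G$ and $\Gamma_G$ be the unions of the $X_p$ and of the $\Gamma_p$, for
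$p\in G$.

\begin{defn}
A \emph{demand} over $M$ is a pair $(\pi,H)$, where $\pi\in M$ is a promise
and $H$ is a countable set of finite sequences of $M$-branches, such that
\[
H(\gamma)=\{\seq{b_1(\gamma),\dots,b_n(\gamma)}\mid\seq{b_1,\dots,b_n}\in H\}
\]
is a value of $\pi$ at $\gamma$ for every $\gamma<\mu$ from the base of $\pi$
on. A filter $G$ \emph{meets} the demand if either $\pi\notin\Gamma_G$, or
some sequence in $H$ has all its branches contained in $X_G$.
\end{defn}

All values of $\pi$ at $\gamma<\mu$ belong to $M$, so these notions depend
only on the isomorphism type of $(M,\in,\Q)$. Each value of $\pi$ at $\mu$
yields a demand, on replacing every node by the branch of its predecessors.
We call these the \emph{true} demands. There are countably many of them.

\begin{lemma}\label{generic}
\begin{enumerate}
\item Let $p\in\Q\cap M$, and let $F$ be a finite set of $M$-branches passing
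through $p$. Suppose that countably many demands are given, and countably
many triples $(R,c,D)$ where $R\in\CU\cap M$, $c$ is $M$-generic for $R$, and
$D\in M$ is dense open in $\Q\times R$. Then there is an $M$-generic filter
$G\ni p$ such that $\bigcup F\subseteq X_G$, $G$ meets the given demands, and
$G\times c$ meets $D$ for each given triple.
\item If an $M$-generic filter $G$ meets all true demands, then it has the
upper bound $q_G=(\mu,\CT\cap M,X,\Gamma_G)$. Here $X$ consists of $X_G$ and
of all nodes of height $\mu$ whose predecessors are in $X_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adding triples with $R$ trivial, we may assume that all dense open
subsets of $\Q$ in $M$ are among the tasks. List the demands and the triples,
each infinitely often. Starting from $p$ and $F$, we define increasing
conditions $p_n\in M$ and increasing finite sets $F_n$ of $M$-branches passing
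through $p_n$.

Suppose that task $n$ is a demand $(\pi,H)$. If $\pi\notin\Gamma_{p_n}$, do
nothing. Otherwise the value $H(\alpha_{p_n})$ contains a tuple inside
$X_{p_n}$. Add to $F_n$ the branches of a corresponding member of $H$, and
keep the condition.

Suppose that task $n$ is $(R,c,D)$. If $F_n$ is empty, the genericity of $c$
gives $p_{n+1}\geq p_n$ in $M$ and $r\in c$ with $(p_{n+1},r)\in D$.
Otherwise apply Lemma~\ref{capture} in $M$ to the tuple which $F_n$
determines at height $\alpha_{p_n}$, obtaining $\gamma<\mu$. The tuple $u$
which $F_n$ determines at height $\gamma$ is in $M$, so there is
$r\in c\cap A_u$. Let $p_{n+1}\in M$ witness that $r\in A_u$. The branches in
$F_n$ pass through it.

The $p_n$ generate an $M$-generic filter $G$. Their heights are cofinal in
$\mu$ by Lemma~\ref{extend}, so every branch in every $F_n$ is contained in
$X_G$.

(2) By Lemma~\ref{extend}, the sets $d_p$ for $p\in G$ exhaust $\CT\cap M$.
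Clause (4) for $q_G$ says precisely that $G$ meets the true demands. The
other clauses are clear, and $q_G$ extends each member of $G$ because $G$ is
directed.
\end{proof}

\subsection{The effect on the trees}

\begin{theorem}\label{step}
$\Q$ is proper and adds no countable sequences. It adds an uncountable
antichain to every $T\in\CT$, and every Suslin tree in $\CU$ remains Suslin.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{generic}.

Let $X$ be the union of the $X_p$ along the generic filter, and let
$T\in\CT$. By Lemma~\ref{extend} and the promise $\pi_T$, the set $X$ meets
every level of $T$ and contains no cone of $T$. So above each node of
$X\cap T$ there is a minimal node of $T\setminus X$. These minimal nodes form
an uncountable antichain.

Let $R\in\CU$ be Suslin, let $\dot E$ name a dense open subset of $R$, and
let $p\in\Q$. The set $D=\{(q,r)\mid q\Vdash r\in\dot E\}$ is dense open in
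$\Q\times R$. Take $M$ containing all this. Apply Lemma~\ref{generic} to the
true demands and to the triples $(R,c,D)$, where $c$ runs over the branches
below the nodes of $R$ of height $\mu$. The resulting $q_G\geq p$ forces that
$\dot E$ contains level $\mu$ of $R$.
\end{proof}

\section{$\alpha$-properness, completeness and the chain condition}\label{s4}

We check that $\Q$ satisfies the hypotheses of Theorem~\ref{iteration}(1)
and~(2).

\begin{lemma}
$\Q$ is ${<}\omega_1$-proper.
\end{lemma}

\begin{proof}
Call $q$ \emph{total} for $M$ if it extends a member of $D\cap M$ for every
dense $D\in M$. For a tower $\seq{M_i\mid i\leq\rho}$ write
$\mu_i=\mu(M_i)$. We prove by induction on $\rho$:
\begin{quote}
If $p\in\Q\cap M_0$ and $F$ is a finite set of nodes of height $\mu_\rho$
whose predecessors of height $\alpha_p$ are in $X_p$, then some $q\geq p$ of
height $\mu_\rho$ is total for all the $M_i$ and has $F\subseteq X_q$.
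\end{quote}
For $\rho=0$ this is Lemma~\ref{generic}. For $\rho=i+1$, apply the inductive
hypothesis to the predecessors of $F$ of height $\mu_i$. By elementarity the
resulting condition can be found in $M_\rho$. Then apply the case $\rho=0$ to
$M_\rho$.

For limit $\rho$, choose $0=i_0<i_1<\cdots$ cofinal in $\rho$, with $i_n$ a
successor for $n>0$. Repeat the construction of Lemma~\ref{generic}(1) over
$M_\rho$, with the branches below $F$ and the true demands, but replace the
steps for triples by the following steps. Before the $n$th of these we have a
condition in $M_{i_n}$ and finitely many $M_\rho$-branches passing through
it. Apply the inductive hypothesis to the tower
$\seq{M_i\mid i_n\leq i<i_{n+1}}$ and to the nodes of these branches of
height $\mu_{i_{n+1}-1}$. All these data lie in $M_{i_{n+1}}$, so the new
condition can be chosen there. The branches pass through it.

The filter $G$ obtained meets the true demands. It is $M_\rho$-generic,
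because each dense set in $M_\rho$ lies in an earlier model. So $q_G$ is as
required.
\end{proof}

\begin{lemma}
$\Q$ is complete for a simple $\aleph_1$-completeness system.
\end{lemma}

\begin{proof}
A countable family of demands over $\bar M$ is coded by a subset of $\bar M$.
Being a demand and meeting a demand are expressed over
$\bar M\cup\CP(\bar M)$ by formulas with parameter $\bar\Q$. Let
$\theta(G,\bar\Q,\bar p,x)$ say:
\begin{quote}
If every countable family of demands is met by some $\bar M$-generic filter
containing $\bar p$, and $x$ codes such a family, then $G$ meets all demands
coded by $x$.
\end{quote}
For any triple $(\bar M,\bar\Q,\bar p)$, countably many of the sets $A_x$
have a common member. Indeed, if the first hypothesis of $\theta$ fails, any
generic filter containing $\bar p$ will do, and if it holds we apply it to
the union of the families.

When the triple is the collapse of $(M,\Q,p)$, that hypothesis holds by
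Lemma~\ref{generic}(1). Let $x$ code the images of the true demands. By
Lemma~\ref{generic}(2), every member of $A_x$ has a bounded preimage.
\end{proof}

\begin{lemma}
$\Q$ has the isomorphism property.
\end{lemma}

\begin{proof}
Let $h:M_0\to M_1$ and $p$ be given. The two models have the same $\mu$, and
$h$ carries the demands over $M_0$ onto those over $M_1$. Choose an
$M_0$-generic $G\ni p$ which meets the true demands over $M_0$ and the
preimages of the true demands over $M_1$. Then $q_G$ and $q_{h[G]}$ are
conditions of height $\mu$.

If $T\in\CT\cap M_0\cap M_1$, then $h$ fixes all nodes of $T$ of height less
than $\mu$. So the two conditions contain the same nodes of $T$. Taking the
unions of their sets $d$, $X$ and $\Gamma$ gives a common extension.
\end{proof}

\section{Models whose Suslin trees follow a graph}\label{s5}

Let $W_0$ be the extension by $\J$. Over $W_0$ we define a countable support
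iteration $\seq{\PP_\eta\mid\eta\leq\omega_2}$. Write $W_\eta$ for the
extension by $\PP_\eta$, and $W=W_{\omega_2}$. The blocks of the labels
$\zeta\in\{\eta\}\times\lambda$, and their vertices, are said to have
\emph{rank} $\eta$.

At stage $\eta$ we choose, in $W_\eta$, a triangle-free graph on each block
of rank $\eta$. For now the choice is arbitrary. Let $\CG$ be the union of
all these graphs; no edge joins different blocks. Its cliques have at most
two vertices.

A finite set of vertices is \emph{$\eta$-admissible} if its members of rank
less than $\eta$ form a clique, possibly empty. Let $\CU_\eta$ consist of the
one-point poset and of the derived trees with $\eta$-admissible support.
These families decrease with $\eta$, and $\CU_{\eta+1}\in W_\eta$. In
$W_\eta$, let $\CT_\eta$ consist of disjoint copies of all trees with
universe $\omega_1$ which every $R\in\CU_{\eta+1}$ forces to be Aronszajn.
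The iterand at stage $\eta$ is
\[
\Q(\CU_{\eta+1},\CT_\eta).
\]
For this to make sense we verify, along with the construction, that
\[
\text{every tree in }\CU_\eta\text{ is Suslin in }W_\eta.
\tag{$\dagger_\eta$}
\]
For $\eta=0$ this is Lemma~\ref{free}. The successor step is
Theorem~\ref{step}; note that $\CT_\eta$ is nonempty, since special trees
qualify. Let $\eta$ be a limit and $R\in\CU_\eta$. Choose $\eta_0<\eta$ so
that no vertex in the support of $R$ has rank in $[\eta_0,\eta)$. In
$W_{\eta_0}$ it is then already settled that $R\in\CU_\xi$ for all
$\xi\leq\eta$. Apply Theorem~\ref{iteration}(3) to the iteration from
$\eta_0$ to $\eta$.

By Section~\ref{s4} and Theorem~\ref{iteration}, each $\PP_\eta$ is proper,
adds no countable sequences, and has the $\aleph_2$-c.c. If
$2^{\aleph_1}=\lambda$ in $W_\eta$, the next iterand has size at most
$\lambda$. Counting names, with $\lambda^{\aleph_1}=\lambda$, we see by
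induction that $\PP_\eta$ has a dense subset of size at most $\lambda$ and
keeps $2^{\aleph_1}=\lambda$. So a dense subset of $\J*\PP_{\omega_2}$ has
the general properties listed in Theorems A and~B. By the chain condition,
each member of $H(\omega_2)^W$ lies in some $W_\eta$ with $\eta<\omega_2$.

To describe the Suslin trees of $W$ we need a lemma.

\begin{lemma}\label{recognize}
Let $e$ be a finite set of vertices such that all derived trees with support
contained in $e$ are Suslin. Let $T$ be a Suslin tree, and suppose that a
condition in one of these derived trees forces a cofinal branch through $T$.
Then some nonempty upward closed subset of $T$ is equivalent to a derived
tree.
\end{lemma}

\begin{proof}
A cone of a derived tree is a derived tree. So we may choose a derived tree
$R$ with support in $e$, of least dimension $n$, which forces that some
$\dot b$ is a cofinal branch of $T$. This branch is generic for $T$, and
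therefore induces a complete homomorphism $j:\RO(T)\to\RO(R)$ with
$j(t)=\|t\in\dot b\|$. The kernel of a complete homomorphism is principal, so
it is enough to prove that $j$ is onto. Its range is a complete subalgebra.
We show that it contains every node of $R$ of height $\mu=\mu(M)$, for all
models $M$ containing the relevant objects. These nodes are dense.

Such a node $r$ lies above an $M$-generic branch, so it decides the part of
$\dot b$ below height $\mu$. Call that part $b_r$. If $r\mapsto b_r$ is
one-to-one on level $\mu$, then $r$ is the Boolean meet of the $j(t)$ for
$t\in b_r$, and we are done.

Suppose that $r\neq r'$ and $b_r=b_{r'}$. Let $I$ and $I'$ be the sets of
entries of $r$ and $r'$, each entry labelled by its vertex. The cones
defining $R$ are disjoint, so $|I\cap I'|<n$. The members of $I\cup I'$ are
labelled sequences of limit length $\mu$. Their restrictions to some smaller
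length are therefore distinct, and they define a derived tree in $M$. This
tree is Suslin. Hence the branches below the members of $I\cup I'$ are
mutually generic over $M$.

Identify $M$ with its collapse, and write $M[I]$ for its extension by the
branches below the members of $I$. By Solovay's lemma on mutually generic
extensions, the set $b_r\subseteq M$, which lies in both $M[I]$ and $M[I']$,
lies in $M[I\cap I']$. By elementarity, either $T$ has a cofinal branch, or a
derived tree with support in $e$ and dimension less than $n$ adds one. Both
are impossible.
\end{proof}

\begin{theorem}\label{few}
The following hold in $W$.
\begin{enumerate}
\item Every derived tree whose support is a clique of $\CG$ is Suslin.
\item If $u\neq v$ are not adjacent in $\CG$, then $S_u\times S_v$ is nowhere
c.c.c.
\item Every Suslin tree has a nonempty upward closed subset which is
equivalent to a derived tree.
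\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is $(\dagger_{\omega_2})$.

(2) Say that $v$ has rank $\eta$ and $u$ has rank at most $\eta$. Work in
$W_\eta$. Let $R\in\CU_{\eta+1}$ have support $e$, with $e=\emptyset$ if $R$
is trivial. We claim that $e\cup\{w\}$ is $\eta$-admissible for some
$w\in\{u,v\}\setminus e$. If $v\notin e$, take $w=v$. If $v\in e$, then the
members of $e$ of rank at most $\eta$ form a clique containing $v$. So
$u\notin e$, and $e$ has no member of rank less than $\eta$. Take $w=u$.

By $(\dagger_\eta)$ the product $R\times S_w$ is c.c.c., so $R$ forces that
$S_w$ is Suslin. Thus no $R\in\CU_{\eta+1}$ adds a cofinal branch to a
derived tree formed from one cone of $S_u$ and one cone of $S_v$. Each such
tree has a copy in $\CT_\eta$, and it acquires an uncountable antichain.

(3) Let $T$ be Suslin in $W$. We may assume that its universe is $\omega_1$
and that $T\in W_\eta$, $\eta<\omega_2$. It is Suslin there, and by
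Theorem~\ref{step} it has no copy in $\CT_\eta$. So a condition in some
derived tree from $\CU_{\eta+1}$ forces a cofinal branch through $T$. By
$(\dagger_\eta)$, Lemma~\ref{recognize} applies in $W_\eta$, and its
conclusion persists to $W$.
\end{proof}

\section{The uniqueness of the graph}\label{s6}

A family $\seq{T_i\mid i\in\Delta}$ of Suslin trees \emph{represents} a graph
$\Delta$ if, for $i\neq j$, the product $T_i\times T_j$ is c.c.c.\ when $i$
and $j$ are adjacent, and nowhere c.c.c.\ when they are not.

\begin{theorem}\label{pattern}
In $W$, let $\Delta$ be a triangle-free graph in which every vertex has at
least two neighbors. If $\Delta$ is represented by Suslin trees, then it is
isomorphic to an induced subgraph of $\CG$.
\end{theorem}

\begin{proof}
By Theorem~\ref{few}(3), choose for each $i$ a derived tree $R_i$ equivalent
to a nonempty upward closed subset of $T_i$. Let $e_i$ be its support. We
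claim that for $i\neq j$,
\[
i\text{ and }j\text{ are adjacent in }\Delta
\iff e_i\cup e_j\text{ is a clique of }\CG.
\]
If $i$ and $j$ are adjacent, then $R_i\times R_j$ is c.c.c. So for distinct
$u,v\in e_i\cup e_j$, some product of a cone of $S_u$ with a cone of $S_v$ is
c.c.c. By Theorem~\ref{few}(2), $u$ and $v$ are adjacent.

Conversely, suppose that $e_i\cup e_j$ is a clique. Choose a condition in
$R_i\times R_j$ whose entries are distinct and have a common length. Above it
the product is equivalent to a derived tree with support $e_i\cup e_j$, which
is Suslin. So $T_i\times T_j$ is c.c.c.\ above some condition, and $i$ and
$j$ must be adjacent. This proves the claim.

Each $e_i$ is a clique, since $i$ has a neighbor. Suppose that $|e_i|=2$, and
let $j\neq k$ be neighbors of $i$. As $\CG$ has no triangles, $e_j$ and $e_k$
are contained in $e_i$. Then $j$ and $k$ are adjacent, giving a triangle in
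$\Delta$. So $e_i=\{v_i\}$ for some vertex $v_i$.

Suppose that $v_i=v_j$ with $i\neq j$. Then $i$ and $j$ are adjacent, and any
other neighbor of $i$ is a neighbor of $j$. Again we have a triangle. Hence
$i\mapsto v_i$ is one-to-one, and by the claim it preserves adjacency and
non-adjacency.
\end{proof}

\subsection{Graphs which remember a structure}

Our language has a binary relation $<$, a constant $0$, unary functions
$x^+$, $(x)_0$ and $(x)_1$, a binary function $g$, a unary predicate $P$, and
a ternary relation $x\preceq_v y$. Let $\psi_0$ be the first-order sentence
saying that $<$ is a linear order, that $x<x^+$ for all $x$, and that
$x\mapsto((x)_0,(x)_1)$ is a bijection onto the set of all pairs. We write
$[a,b]$ for the element corresponding to the pair $(a,b)$. The numerals
$0,1=0^+,2=1^+,\dots$ name distinct elements.

In a model $N$ of $\psi_0$, let $\tau(a,b)\in\{1,\dots,2^9\}$ record the
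truth values of the nine formulas
\begin{gather*}
a=b,\qquad a<b,\qquad a=0,\qquad b=a^+,\qquad b=(a)_0,\qquad b=(a)_1,\\
b=g((a)_0,(a)_1),\qquad P(a),\qquad (a)_0\preceq_b(a)_1 .
\end{gather*}
A map between models of $\psi_0$ which preserves $\tau$ commutes with
pairing, and hence is an embedding of structures.

Put $L=2^9+1$. The graph $\Delta(N)$ has \emph{main vertices} $(a,0)$ and
$(a,1)$ for $a\in N$. They are joined by the following \emph{connecting
paths}, whose interiors are new and pairwise disjoint:
\begin{itemize}
\item for $a<b$, a path of length $L$ from $(a,0)$ to $(b,0)$;
\item for all $a$ and $b$, a path of length $L+\tau(a,b)$ from $(a,0)$ to
$(b,1)$.
\end{itemize}
This graph is infinite, connected and triangle-free. Main vertices have
infinite degree, and the others have degree two.

A vertex is specified by at most two elements of $N$ and one of finitely many
labels. So we may name the vertices by elements $[k,[a,b]]$, where $k\geq3$
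comes from a fixed finite set of numerals. In this way $\Delta(N)$ becomes a
graph on a subset of $N$, defined by first-order formulas which do not depend
on $N$.

\begin{lemma}\label{remember}
Let $N'$ and $N$ be models of $\psi_0$. If there is a one-to-one map from
$\Delta(N')$ to $\Delta(N)$ which preserves edges, then $N'$ embeds in $N$.
\end{lemma}

\begin{proof}
By the degrees, main vertices go to main vertices. A connecting path goes to
a path of the same length between main vertices. Such a path is a
concatenation of connecting paths. Since all their lengths lie in $[L,2L)$,
it is a single one.

The vertices $(a,0)$ are exactly the ends of the connecting paths of length
$L$. So $(a,0)$ goes to $(h(a),0)$ for some $h(a)$. Then $(a,1)$ goes to some
$(b,1)$ with $\tau(h(a),b)=\tau(a,a)$, and therefore $b=h(a)$. Comparing the
lengths of the remaining paths shows that $h$ preserves $\tau$.
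\end{proof}

\section{The encoding}\label{s7}

Let $\psi$ be the conjunction of $\psi_0$ with the following statements about
a structure $N$.
\begin{enumerate}
\item[(i)] The universe is uncountable, and each element has countably many
$<$-predecessors.
\item[(ii)] For each vertex $v$ of $\Delta(N)$, the relation $\preceq_v$
partially orders its field $T_v$. Call $(x)_0$ the level of $x\in T_v$.
Levels increase strictly along $\preceq_v$, and for each $a\in N$ the set of
nodes of level $a$ is nonempty and countable. Each node has exactly one
predecessor on each lower level, an extension on each higher level, and two
incomparable extensions.
\item[(iii)] For distinct vertices $v$ and $w$ of $\Delta(N)$: if they are
adjacent then $T_v\times T_w$ has no uncountable antichain, and otherwise it
has an uncountable antichain above each of its elements.
\end{enumerate}
This is a sentence of $L(Q^{MM})$. Indeed, $Qxy\,\varphi(x)$ says that
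uncountably many $x$ satisfy $\varphi$. Members of $T_v\times T_w$ are
represented by the pairing, and two of them are incompatible just when they
are incomparable in some coordinate.

For $X\subseteq\omega_1$ and $\zeta\in Z$ we define a structure $N(X,\zeta)$
on $\omega_1$. The order, $0$ and the successor are the usual ones, the
pairing is G\"odel's, and $P$ is $X$. The function $g$ is fixed in advance so
that $\{g(\alpha,n)\mid n<\omega\}=\alpha+1$ for all $\alpha$. For
$\xi<\omega_1$, the relation $\preceq_\xi$ is a copy of $B^\zeta_\xi$ whose
level $\alpha$ is contained in $\{[\alpha,n]\mid n<\omega\}$. This structure
satisfies $\psi_0$, (i) and (ii).

We can now specify the graphs left open in Section~\ref{s5}. Suppose that at
each stage $\eta$ a family $\CX_\eta\subseteq\CP(\omega_1)$ is chosen in
$W_\eta$. Its size is at most $\lambda$. Assign distinct labels
$\zeta_X\in\{\eta\}\times\lambda$ to those $X\in\CX_\eta$ which belong to no
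earlier family, and put $N_X=N(X,\zeta_X)$. Identify each block with
$\omega_1$.
\begin{itemize}
\item On the block of $\zeta_X$ draw $\Delta(N_X)$. In addition, join
$[2,\alpha]$ to $[1,\alpha]$ if $\alpha\in X$, and to $[0,\alpha]$ if
$\alpha\notin X$.
\item On any other block of rank $\eta$, join $[2,\alpha]$ to both
$[0,\alpha]$ and $[1,\alpha]$, for all $\alpha$.
\end{itemize}
There are no other edges. Thus $\CG$ is triangle-free, and its infinite
components are exactly the graphs $\Delta(N_X)$. Although $\Delta(N_X)$
describes the very trees on which it is drawn, there is no circularity, since
the trees were added first.

\begin{theorem}[Encoding]\label{encode}
Let $\CX=\bigcup_{\eta<\omega_2}\CX_\eta$. In $W$:
\begin{enumerate}
\item the models of $\psi$ are, up to isomorphism, exactly the $N_X$ for
$X\in\CX$;
\item $\CX$ is $\Sigma_2$ over $H(\omega_2)$ without parameters;
\item $\CX$ is $\Sigma_1$ over $H(\omega_2)$ in the parameter $(K,\omega_1)$.
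\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $N_X$ satisfies (iii), by Theorem~\ref{few}(1) and~(2).

Conversely, let $N\models\psi$. By (i), its order has a cofinal subset of
type $\omega_1$. Restricting $T_v$ to the levels in that subset gives a tree
which is dense in $T_v$. This tree is c.c.c., because $v$ has a neighbor, and
each of its nodes has incomparable extensions. So it is Suslin. By (iii)
these trees represent $\Delta(N)$.

By Theorem~\ref{pattern}, $\Delta(N)$ embeds in $\CG$. Being infinite and
connected, it embeds in one $\Delta(N_X)$. By Lemma~\ref{remember} there is
an embedding $h:N\to N_X$. Its range contains $0$ and is closed under the
successor and under $g$, so it is an initial segment of $\omega_1$. The range
is also uncountable. Hence $h$ is an isomorphism.

(2) By (1) and the rigidity of $(\omega_1,<)$, a set $X$ is in $\CX$ just
when some expansion of $(\omega_1,<,X)$ satisfies $\psi$. The ordinal
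$\omega_1$ is defined by the conjunction of a $\Sigma_1$ and a $\Pi_1$
formula. Each conjunct of $\psi$ is first order or has one of the forms
\[
\forall\bar z\,(\sigma\to Qxy\,\varphi),\qquad
\forall\bar z\,(\sigma\to\neg Qxy\,\varphi),
\]
with $\sigma$ and $\varphi$ first order. For a structure on $\omega_1$, these
are respectively $\Sigma_1$ and $\Pi_1$ statements over $H(\omega_2)$ about
the structure and $\omega_1$. So the whole definition is $\Sigma_2$.

(3) Consider the following statement about $X\subseteq\omega_1$.
\begin{quote}
There is a sequence $B=\seq{B_\xi\mid\xi<\omega_1}$ of subsets of
$\omega^{<\omega_1}$, with all $B\rest\alpha$ in $K$, such that
$B_{[2,\alpha]}\times B_{[0,\alpha]}$ has an uncountable antichain for each
$\alpha\in X$, and $B_{[2,\alpha]}\times B_{[1,\alpha]}$ has one for each
$\alpha\in\omega_1\setminus X$.
\end{quote}
It is $\Sigma_1$ in $K$ and $\omega_1$. By Lemma~\ref{sealed}, the sequence
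$B$ must be some $B^\zeta$. By Theorem~\ref{few}, a product of two distinct
trees from its block has an uncountable antichain just when their vertices
are not adjacent. So $B^\zeta$ is a witness exactly when $X\in\CX$ and
$\zeta=\zeta_X$.
\end{proof}

\subsection{The proofs of Theorems A and B}

For Theorem~A, take $\CX_0=\CX$ and $\CX_\eta=\emptyset$ for $\eta>0$. The
conclusion is Theorem~\ref{encode}(1), together with the rigidity of
$(\omega_1,<)$.

For Theorem~B, say that $X\subseteq\omega_1$ \emph{codes} $x$ if the relation
$\{(\alpha,\beta)\mid[\alpha,\beta]\in X\}$ on its field is isomorphic to
membership on the transitive closure of $\{x\}$. This is a $\Sigma_1$
relation. A set codes at most one $x$, and every nonempty $x\in H(\omega_2)$
has a code.

At stage $\eta$, choose in $W_\eta$ a well-order $\lhd_\eta$ of
$H(\omega_2)^{W_\eta}$ which end-extends the earlier ones. Let $\CX_\eta$
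consist of all codes in $W_\eta$ of the tuples
\[
(0,x,y)\ \text{ with }x\lhd_\eta y,\qquad
(1,x)\ \text{ with }x\in\CY,\qquad
(2,x)\ \text{ with }x\notin\CY,
\]
where $x,y\in H(\omega_2)^{W_\eta}$. The union $\lhd$ of the $\lhd_\eta$
well-orders $H(\omega_2)^W$, and $x\lhd y$ holds just when some member of
$\CX$ codes $(0,x,y)$. Likewise for $\CY$ and its complement. By
Theorem~\ref{encode}, all three are $\Sigma_2$ without parameters and
$\Sigma_1$ in $(K,\omega_1)$. So is the complement of $\lhd$, which is given
by ``$x=y$ or $y\lhd x$''. The translation in Section~\ref{s1} shows that the
restriction of $\lhd$ to $\CP(\R)$ is $\Delta^2_2$.

Suppose finally that $\lambda=\aleph_2$. In this case we choose the order
differently. By the usual bookkeeping, pick $x_\eta\in H(\omega_2)^{W_\eta}$
at stage $\eta$ so that $\seq{x_\eta\mid\eta<\omega_2}$ lists all of
$H(\omega_2)^W$, and let $\lhd$ be the order of first appearance. In place of
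the tuples $(0,x,y)$, put the codes of $(0,\seq{x_\xi\mid\xi\leq\eta})$ into
$\CX_\eta$. Then $\lhd$ has the same complexity as before, and the function
$z\mapsto\{z'\mid z'\lhd z\}$ is also $\Sigma_2$.

Let $n\geq2$, and let a relation be defined over $H(\omega_2)$ by
$\exists w\,\varphi(x,y,w)$, where $\varphi$ is $\Pi_{n-1}$. For each $x$ in
its domain, take the $\lhd$-least pair $(y,w)$ satisfying $\varphi$, and
select $y$. The selection is defined by
\[
\exists w\,\exists I\,\bigl[\,I=\{z\mid z\lhd(y,w)\}\ \wedge\
\varphi(x,y,w)\ \wedge\ \forall(y',w')\in I\ \neg\varphi(x,y',w')\,\bigr].
\]
This is $\Sigma_n$, since $H(\omega_2)$ satisfies Collection. Translating
back gives $\Sigma^2_n$ uniformization, and completes the proof of
Theorem~B. \qed

\section*{References}
\begingroup
\parindent=0pt \parskip=7pt

{\sf U. Abraham and S. Shelah} 1985\quad
\emph{Isomorphism types of Aronszajn trees}, Israel J. Math. 50, 75--113.

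{\sf U. Abraham and S. Shelah} 1993\quad
\emph{A $\Delta^2_2$ well-order of the reals and incompactness of
$L(Q^{MM})$}, Ann. Pure Appl. Logic 59, 1--32; arXiv:math/9812115.

{\sf D. Asper\'o and S.-D. Friedman} 2012\quad
\emph{Definable well-orders of $H(\omega_2)$ and GCH}, J. Symbolic Logic 77,
1101--1121.

{\sf D. Asper\'o, P. Holy and P. L\"ucke} 2015\quad
\emph{Forcing lightface definable well-orders without the GCH}, Ann. Pure
Appl. Logic 166, 553--582.

{\sf S. Hoffelner} 2026\quad
\emph{Forcing global $\Pi^2_n$ uniformization with or without projective
determinacy}, arXiv:2611.17475.

{\sf P. Holy and P. L\"ucke} 2014\quad
\emph{Locally $\Sigma_1$-definable well-orders of $H(\kappa^+)$}, Fund. Math.
226, 221--236.

{\sf T. Jech} 2003\quad
\emph{Set Theory}, third edition, Springer.

{\sf R. Ketchersid, P. B. Larson and J. Zapletal} 2010\quad
\emph{Regular embeddings of the stationary tower and Woodin's $\Sigma^2_2$
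maximality theorem}, J. Symbolic Logic 75, 711--727.

{\sf J. Krueger} 2024\quad
\emph{Some results on finitely splitting subtrees of Aronszajn trees},
arXiv:2408.05380.

{\sf M. Magidor and J. Malitz} 1977\quad
\emph{Compact extensions of $L(Q)$}, Ann. Math. Logic 11, 217--261.

{\sf T. Miyamoto} 1993\quad
\emph{$\omega_1$-Souslin trees under countable support iterations}, Fund.
Math. 142, 257--261.

{\sf J. T. Moore} 2007\quad
\emph{$\omega_1$ and $-\omega_1$ may be the only minimal uncountable linear
orders}, Michigan Math. J. 55, 437--457.

{\sf S. Shelah} 1998\quad
\emph{Proper and Improper Forcing}, second edition, Springer.

{\sf W. H. Woodin} 2002\quad
\emph{Beyond $\boldsymbol\Sigma^2_1$ absoluteness}, Proceedings of the
International Congress of Mathematicians, Beijing, Vol.~I, 515--524;
arXiv:math/0212406.

\endgroup
\end{document}
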